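# Almost all zeros of the de Bruijn–Newman deformation of the Riemann Ξ-function are non-real at negative times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newman's conjecture, proved by Rodgers and Tao, says that the deformation $\Xi_t$ of the Riemann $\Xi$-function has a non-real zero for every $t<0$. We prove that almost all of its zeros are non-real, and we find their distribution. The real zeros near $T$ become negligible exactly when $|t|\log^2T\to\infty$. The proof combines the saddle point method and potential theory with mean value estimates for Dirichlet polynomials.

## 1. Introduction

Riemann's function
$$\Xi(z)=\tfrac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s),\qquad s=\tfrac12+iz,$$
is the Fourier transform of an even function $\Phi$ which decreases faster than every Gaussian. It has asymptotically $(T\log T)/2\pi$ zeros with real part in $[T,2T]$, and the Riemann hypothesis says that they are real. Pólya's study of Fourier integrals with real zeros [11] leads to the real entire functions
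$$\Xi_t(z)=\int_{-\infty}^{\infty}e^{tu^2}\Phi(u)e^{izu}\,du,\qquad t\in\mathbf R .$$
(The function $H_t(z)$ of [12, 13] is $\frac18\Xi_{t/4}(z/2)$.) De Bruijn [4] showed that $\Xi_t$ has only real zeros for $t\ge1/8$. Newman [10] proved that there is a finite $\Lambda$ such that all zeros of $\Xi_t$ are real if and only if $t\ge\Lambda$. The Riemann hypothesis is the inequality $\Lambda\le0$, and Newman conjectured that $\Lambda\ge0$. Rodgers and Tao [13] proved this.

So some zero of $\Xi_t$ is non-real when $t<0$. Computations and heuristic arguments of the Polymath project [15] suggest much more: as $t$ decreases, the zeros leave the axis in large numbers. We put the resulting question as follows.

**Problem.** *For $t<0$, what proportion of the zeros of $\Xi_t$ is real, and where do the others lie?*

We show that the proportion is zero, however small $|t|$ is. Let $N_t(T)$ be the number of real zeros of $\Xi_t$ in $[T,2T]$. Zeros are counted with multiplicity, and all our results are unconditional.

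**Theorem 1.** *For every fixed $t<0$,*
$$N_t(T)=O\big(T(\log T)^{1/3}\big),\qquad T\to\infty,$$
*while $\Xi_t$ has at least $(1+o(1))(T\log T)/2\pi$ non-real zeros with real part in $[T,2T]$.*

Earlier work is best sorted by the sign of $t$. For $t>0$, Ki, Kim and Lee [8] proved that all but finitely many zeros are real, and this was made effective in [12]. For $t=0$, a positive proportion of the zeros is real by a theorem of Selberg [14].

For $t<0$, the known results concern the existence of non-real zeros. Lower bounds for $\Lambda$ were obtained from close pairs of zeros of $\zeta$; see [5]. Rodgers and Tao assumed that $\Lambda<0$ and deduced that the zeros of $\zeta$ would be too evenly spaced. This argument gives no count. Dobner [6] found a second proof, which applies to the extended Selberg class. He used steepest descent to approximate $\Xi_t$, near the curves $|\operatorname{Im}z|=|t|\log\operatorname{Re}z$, in terms of the series $\sum\exp(t\log^2n)n^{-s}$. By almost periodicity, a zero of this series produces on the order of $T$ non-real zeros of $\Xi_t$ up to $T$. As far as we know, it has not been shown for any $t<0$ that a positive proportion of the zeros is non-real.

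Theorem 1 comes from a more precise statement, in which $t$ may depend on $T$. Let $N_t(T;a,b)$ be the number of zeros of $\Xi_t$ in the rectangle
$$T\le\operatorname{Re}z\le2T,\qquad a|t|\log T\le\operatorname{Im}z\le b|t|\log T .$$

**Theorem 2.** *Fix $t_0>0$. If $T$ is large, $10^6/\log^2T\le-t\le t_0$ and $-1\le a\le b\le1$, then*
$$N_t(T;a,b)=\frac{T\log T}{2\pi}\left(\frac{b-a}2+O\Big(\big(|t|\log^2T\big)^{-1/3}\Big)\right).$$
*The implied constant and the lower bound for $T$ depend only on $t_0$.*

Thus the zeros fill the region between Dobner's curves with constant density $1/(4\pi|t|)$. The cases $a=b=0$ and $-a=b=1$ give Theorem 1. It also follows that for $-1\le t<0$ there is a non-real zero of modulus at most $\exp(C/\sqrt{|t|})$, with an absolute constant $C$.

The time scale $1/\log^2T$ cannot be shortened.

**Theorem 3.** *For every $\kappa>0$ there is $c>0$ such that $N_t(T)\ge cT\log T$ whenever $T$ is large and $0<-t\le\kappa/\log^2T$.*

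Together, Theorems 2 and 3 give a criterion:

*If $t=t(T)$ is negative and bounded, then $N_t(T)=o(T\log T)$ if and only if $|t|\log^2T\to\infty$.*

Our plan is taken from the proof by Bergweiler and Eremenko [3] of Pólya's conjecture on non-real zeros of high derivatives. They rescale $\log|f^{(n)}|$, study it through the saddle point of Cauchy's integral, and obtain the zeros from the Riesz measure of the limit. We treat the heat flow in the same way. Their control of $f$ comes from the reality of its zeros, and here an arithmetic argument takes its place. There are three steps.

1. *Change of scale.* Put $h=\sqrt{2|t|}$. Then $\Xi_t$ is the convolution of $\Xi$ with a Gaussian of width $h$. After an elementary factor is removed, we get an entire function $F$ with
$$\log|F(x+iy)|\le\log S(x)+y^2/2h^2+O(1),$$
where $S(x)$ is essentially a local mean of $|\zeta|$ (Section 3).

2. *The saddle point.* Expand $\zeta$ in the convolution integral. The integral of the $n$-th term has its saddle point on the real axis when
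$$\log n=\tfrac12\log(x/2\pi)+y/h^2 .$$
For $-|t|\log x<y<0$ there are terms near this $n$. So the upper bound should be nearly attained, unless these terms cancel almost completely. We exclude such cancellation for most $x$ by correlating $\zeta$ with a sum over the primes near $n$ (Section 4).

3. *Potential theory.* A lower bound for a subharmonic function at one point gives a bound in the mean nearby. Hence $\log|F|$ is close in the mean to $\log S(x)+y^2/2h^2$, and Green's formula counts the zeros (Section 5).

Theorem 3 is proved at the end of Section 5 by adapting Selberg's method.

## 2. Preliminaries

We need two facts from function theory and two mean value estimates. The letters $C,c$ denote positive constants which may change from line to line.

**Lemma 1.** *Let $u\le1$ be subharmonic in $|z|<2$, with $u(z_1)\ge-1$ for some $|z_1|\le1$. Then $\int_\ell|u|^8|dz|\le C$ for every segment $\ell$ in the closed unit disc.*

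Indeed, by the Riesz representation, $1-u$ is a non-negative harmonic function plus a Green potential, and its value at $z_1$ is at most $2$. So the mass in $|z|\le3/2$ is bounded, and its potential is bounded in $L^8(\ell)$ by Minkowski's inequality. The remaining part is bounded in the unit disc by Harnack's inequality.

We write
$$g(v)=\frac{e^{-v^2/2}}{\sqrt{2\pi}},\qquad\langle v\rangle=1+|v|,\qquad\|f\|=\int_{\mathbf R}|f(v)|\langle v\rangle^{-6}dv,\qquad\hat f(\xi)=\int_{\mathbf R}f(v)e^{-i\xi v}dv .$$
For $R\ge10$ put $m=\lceil R^2\rceil$. Let $w=w_R$ be the convolution of the uniform probability density on $[-R,R]$ with the probability density proportional to
$$\left(\frac{\sin(v/4R)}{v/4R}\right)^{2m}.$$
The normalizing factor is bounded, since this expression is $\gg1$ for $|v|\le1$. So $w$ is an even probability density, and
$$w\le\frac1{2R},\qquad w(v)\ll\Big(\frac{8R}{|v|}\Big)^{2m}\ \ (|v|\ge8R),\qquad\operatorname{supp}\hat w\subset[-R,R],\qquad\int\hat w^2\le\frac\pi R.\tag{1}$$
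In particular $\int\langle v\rangle^3w\ll R^3$ and $|\hat w'|\ll R$.

**Lemma 2.** *Let $R\ge10$, $Y\ge1$ and $0<\|f\|<\infty$. Let $E\not\equiv0$ be a finite sum $\sum a_je^{i\xi_jv}$ with $\xi_j\in[-4R,4R]$. Suppose that*
$$\|f\|\,\|E\|\le Y\left|\int fEw_R\right| .$$
*Then there is a real $v$ with*
$$|v|\le CRY^{1/m},\qquad|(f*g)(v)|\ge e^{-CR^2}\|f\|/Y .$$

*Proof.* Fix a Schwartz function $q$ with $\hat q=1$ on $[-4,4]$. Convolution with $Rq(Rv)$ reproduces $E$, so $|E(v)|\ll R\langle v\rangle^6\|E\|$.

The function $A=Ew$ is entire, of exponential type at most $5R$. By (1), for $j=0$ and $j=2m-6$ we have $|v^jA(v)|\le e^{CR^2}R^j\|E\|$ on the real line. The Phragmén–Lindelöf theorem gives
$$|z^jA(z)|\le e^{CR^2}R^j\|E\|e^{5R|\operatorname{Im}z|}.$$
Put $B(v)=\int A(v+is)g(s)\,ds$. Then $\hat B(\xi)=e^{\xi^2/2}\hat A(\xi)$, so $A=g*B$, and
$$|B(v)|\le e^{CR^2}\|E\|\min\{1,(R/|v|)^{2m-6}\}.$$
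Also $(|f|*g)(v)\ll\|f\|\langle v\rangle^6$. Hence $\int fA=\int(f*g)B$. For $s\ge1$, the part of the last integral over $|v|>Rs$ has modulus at most $e^{C_1R^2}\|f\|\|E\|s^{-m}$.

Choose $s=(2Ye^{C_1R^2})^{1/m}\ll Y^{1/m}$. Then the part over $|v|\le Rs$ has modulus at least $\|f\|\|E\|/2Y$. Since $\int|B|\le e^{CR^2}\|E\|$, the lemma follows. ∎

**Lemma 3.** *If the real numbers $\xi_j$ differ pairwise by at least $1/U$, then*
$$\int\Big|\sum a_je^{i\xi_jx}\Big|^2dx\ll U\sum|a_j|^2$$
*on every interval of length $O(U)$.*

This is contained in the mean value theorem of Montgomery and Vaughan [9]. We use it together with the elementary formula
$$\sum_{q\mid k}\phi(k)=\frac1q\int_0^\infty\phi+O(\operatorname{Var}\phi).\tag{2}$$
Here $\phi$ has compact support in $(0,\infty)$, and $\operatorname{Var}$ is the total variation.

Next we introduce a smooth form of Selberg's mollifier [14]. Write $\zeta(s)^{-1/2}=\sum\alpha_dd^{-s}$. Fix a smooth compactly supported $\psi:\mathbf R\to[0,1]$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Let $L=\log T$ and $1\le D\le L/100$. Put $b_d=\alpha_d\psi(\log d/D)$ and
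$$Q(x)=\sum_db_dd^{-1/2-ix},\qquad M(x)=Q(x)^2=\sum_rc_rr^{-1/2-ix},\qquad\lambda(k)=\sum_{r\mid k}c_r .$$
The $|\alpha_d|$ are at most the coefficients of $\zeta^{1/2}$, so $|c_r|\le1$. Moreover $c_r=\mu(r)$ for $r\le e^D$, and $c_r=0$ for $r>e^{4D}$. Thus
$$|M|\le2e^{2D},\qquad\lambda(1)=1,\qquad\lambda(k)=0\quad(1<k\le e^D).\tag{3}$$

**Lemma 4.** *Uniformly for real $u$,*
$$\sum_{r,s}\frac{c_rc_s(s/r)^{iu}}{[r,s]}\ll\frac{(1+D|u|)^2}{D},\tag{4}$$
$$\int_0^{4T}|\zeta(\tfrac12+ix)M(x+u)|^2dx\ll\frac{TL}{D}(1+D|u|)^2.\tag{5}$$

We use the theorem of Balasubramanian, Conrey and Heath-Brown [1] in the following form. Uniformly for $|a_r|\le1$,
$$\int_0^T\Big|\zeta(\tfrac12+ix)\sum_{r\le T^{1/4}}\frac{a_r}{r^{1/2+ix}}\Big|^2dx=T\sum_{r,s\le T^{1/4}}\frac{a_r\overline{a_s}}{[r,s]}\Big(\log\frac{T(r,s)^2}{2\pi rs}+2\gamma-1\Big)+O(T),$$
where $\gamma$ is Euler's constant. The Fourier treatment of the weights below is a standard device of sieve theory; compare [7, Appendix D].

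*Proof of Lemma 4.* Let $\Sigma(z)$ be the sum in (4) with the extra factor $((r,s)^2/rs)^z$. It suffices to show that $\Sigma(z)\ll(1+D|u|)^2/D$ for $|z|\le1/L$. Indeed, (4) is the case $z=0$, and (5) follows from the quoted theorem and Cauchy's estimate for $\Sigma'(0)$.

Write $\psi(x)=\int\omega(\xi)e^{-(1+i\xi)x}d\xi$ with a Schwartz function $\omega$, and put $r=d_1d_2$, $s=d_3d_4$. Then $\Sigma(z)$ is the integral, against $\prod_{j=1}^4\omega(\xi_j)\,d\xi_j$, of an absolutely convergent Euler product with factors
$$1-\frac12\sum_{j=1}^4p^{-1-z-\gamma_j}+\frac14\sum_{j\le2<k}p^{-1-\gamma_j-\gamma_k}+O(p^{-2}).$$
Here $\gamma_j=(1+i\xi_j)/D\pm iu$, with the plus sign for $j\le2$. The product is
$$\ll\prod_j|\zeta(1+z+\gamma_j)|^{-1/2}\prod_{j\le2<k}|\zeta(1+\gamma_j+\gamma_k)|^{1/4}\ll D\prod_j|\gamma_j|^{1/2}.$$
We used $\zeta(1+2/D)\ll D$ and the classical bound $1/\zeta(1+z)\ll|z|$ for $\operatorname{Re}z>0$; see [16, §3.6]. Since $|\gamma_j|\le\langle\xi_j\rangle(1+D|u|)/D$, integration gives the claim. ∎

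## 3. First step of the proof: change of scale

From now on $-t_0\le t<0$, $T$ is large, and constants may depend on $t_0$. Put
$$h=\sqrt{2|t|},\qquad W=hL,\qquad I=[T/2,3T],\qquad\theta(x)=\tfrac12\log(x/2\pi).$$
We remove the exponential decay of $\Xi$ by setting
$$Z(x)=T^{-7/4}e^{\pi x/4}\,\Xi(x)=G(x)\zeta(\tfrac12+ix).$$
By Stirling's formula, $|G(x)|\ll(\langle x\rangle/T)^{7/4}$ on $\mathbf R$. On $[T/4,4T]$ we have
$$|G|\asymp1,\qquad G'/G=i\theta+O(1/T),\qquad\zeta(\tfrac12+ix)=\sum_{n\le T}n^{-1/2-ix}+O(T^{-1/2}),$$
the last by [16, Theorem 4.11]. Consequently, for $x\in I$ and all real $u$,
$$Z(x+u)=G(x)e^{i\theta(x)u}\sum_{n\le T}n^{-1/2-i(x+u)}+O(T^{-1/2}\langle u\rangle^3).\tag{6}$$
For $|u|\le\sqrt T$ this follows from the preceding formulas. For larger $|u|$ the error term dominates both other terms, since $\zeta(\frac12+ix)\ll\langle x\rangle^{1/2}$.

Similarly, for all real $u,u'$,
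$$\Big(\int_I|Z(x+u)M(x+u')|^2dx\Big)^{1/2}\ll\Big(\frac{TL}D\Big)^{1/2}(1+D|u-u'|)\langle u\rangle^3.\tag{7}$$
This follows from (5) if $|u|\le T/4$, and from the pointwise bounds otherwise.

Multiplication of $\Phi$ by $e^{-h^2u^2/2}$ corresponds to convolution of $\Xi$ with $h^{-1}g(x/h)$. Completing the square, we obtain
$$F(z):=\frac1h\int_{\mathbf R}Z(x)\,g\Big(\frac{z-x}h\Big)dx=T^{-7/4}e^{\pi z/4+\pi^2h^2/32}\,\Xi_t\Big(z+\frac{\pi h^2}4\Big).\tag{8}$$
So the zeros of $F$ are those of $\Xi_t$, moved by a bounded real amount. For real $x,v,\eta$, the definition of $F$ gives
$$|F(x+hv+ih\eta)|=e^{\eta^2/2}|(f*g)(v)|,\qquad\text{where }f(v)=Z(x+hv)e^{i\eta v}.\tag{9}$$

The number $S(x)=\|f\|$ is positive and does not depend on $\eta$. From $\langle v+v'\rangle\le\langle v\rangle\langle v'\rangle$ we get
$$|\log S(x+hv)-\log S(x)|\le6|v|.\tag{10}$$
Define
$$V(x+iy)=\log S(x)+\frac{y^2}{2h^2}-\log|F(x+iy)|.\tag{11}$$
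Taking $v=0$ in (9), we see that $V\ge-C$ in the whole plane. We have to estimate $V$ from above.

## 4. The saddle point and a lower estimate for $F$

Assume the hypotheses of Theorem 2, so that $W\ge1000$. Put $R_0=W^{1/3}$. Then $10\le R_0\le W/100$. Fix $y$ with
$$|y|\le h(W/2+R_0).\tag{12}$$
Note that $hW/2=|t|\log T$.

**Lemma 5.** *There is a constant $C_0\ge1$ with the following property. Let $\rho\ge R_0$. For all $x\in I$ outside a set of measure $O(TW/\rho^3)$, there is a point $z_1$ with*
$$|z_1-(x+iy)|\le C_0h\rho,\qquad V(z_1)\le C_0\rho^2.\tag{13}$$

*Proof.* Since $V(\bar z)=V(z)$, we may assume that $y\le0$. Put
$$R=\min\{\rho,W/100\},\qquad D=R/h,$$
and let $w=w_R$, $m$ and $M$ be as in Section 2. We have $W\le R^3$ and $L^{1/3}\ll D\le L/100$.

*Choice of the test function.* If $\rho\le W/100$, let $\log X$ be the point of $[10D,L/2-10D]$ nearest to $L/2+y/h^2$. This is the saddle point condition of the Introduction, up to an error $O(D)$. Put
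$$P(x)=\sum_{X<p\le Xe^D}p^{-1/2-ix},\qquad\sigma=\sum_{X<p\le Xe^D}\frac1p,$$
where $p$ runs over primes. By Mertens' theorem, the sum of $(\log p)/p$ over this range is $D+O(1)$. As $\log p\le L/2$, we get
$$\sigma\ge D/L=R/W.\tag{14}$$
If $\rho>W/100$, put $X=1$, $P=1$ and $\sigma=1$. Then (14) still holds.

In both cases $|MP|\ll T^{1/4}$ by (3). For $x\in I$ the number
$$\eta=h(\log X-\theta(x))$$
satisfies $|\eta-y/h|\ll R$. Define $f$ by (9), and put
$$E(v)=M(x+hv)\,\overline{P(x+hv)}\,X^{-ihv}.$$
The frequencies of $E$ lie in $[-4R,R]$. By (6),
$$\int fEw=G(x)J(x)+O(T^{-1/4}R^3),\tag{15}$$
where
$$J(x)=\sum_p\sum_k\frac{\lambda(k)}{\sqrt{kp}}\Big(\frac pk\Big)^{ix}\hat w\Big(h\log\frac kp\Big).$$
In the second case $p$ takes only the value $1$. Only terms with $|\log(k/p)|\le D$ occur. Hence $k\le Xe^{2D}\le T$, and the restriction $n\le T$ in (6) has no effect.

*The size of $J$.* In the second case $J=1$ by (3). Consider the first case. If $k=pk'$, then $k'\le e^D$, and $\lambda(k)=\lambda(k')$ because $p>e^{4D}$. By (3), the terms with $p\mid k$ contribute exactly $\sigma$.

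In the other terms the fractions $p/k$ are reduced, and therefore distinct. Their logarithms differ by at least $X^{-2}e^{-3D}\ge1/T$. Lemma 3 gives
$$\int_I|J-\sigma|^2dx\ll T\sum_p\frac1p\sum_k\lambda(k)^2\phi_p(k),\qquad\phi_p(k)=\frac1k\,\hat w\Big(h\log\frac kp\Big)^2 .$$
By (1), $\int\phi_p\ll1/(hR)$ and $\operatorname{Var}\phi_p\ll R^2e^D/X$. We expand $\lambda(k)^2$ and apply (2), and then (4) with $u=0$. This yields
$$\sum_k\lambda(k)^2\phi_p(k)\ll\frac1{hRD}+\frac{R^2e^{9D}}X\ll\frac1{R^2},$$
since $X\ge e^{10D}$ and $R\ll D$.

By Chebyshev's inequality and (14), we have $|J|\ge\sigma/2$ outside a set of measure
$$\ll T/(\sigma R^2)\le TW/\rho^3 .$$
The error in (15) is $o(\sigma)$. So in both cases, outside such a set,
$$\Big|\int fEw\Big|\ge c\sigma.\tag{16}$$

*The size of the norms.* Lemma 3 gives $\int_I|P(x+u)|^2dx\ll T\sigma$ for all real $u$. By the Cauchy–Schwarz inequality and (7),
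$$\int_I|Z(x+hv)M(x+hv')P(x+hv')|\,dx\ll T(\sigma W/R)^{1/2}R\,\langle v\rangle^4\langle v'\rangle .$$
Integrating against $\langle v\rangle^{-6}\langle v'\rangle^{-6}$ and using (14), we get
$$\int_I\|f\|\,\|E\|\,dx\ll TW\sigma^{1/2}\le TW^2\sigma .$$
Put $Y=(e\rho/R)^m$. With $c$ as in (16), we have $\|f\|\|E\|\le c\sigma Y$ outside a set of measure
$$\ll TW^2/Y\le TW^2e^{-R^2}(R/\rho)^3\ll TW/\rho^3 .$$
The last step uses $W\le R^3$.

For the remaining $x$, Lemma 2 applies. As $\log Y\ll\rho^2$, it gives a real $v$ with $|v|\ll\rho$ and $|(f*g)(v)|\ge e^{-C\rho^2}S(x)$. By (9) and (10), the point $z_1=x+hv+ih\eta$ satisfies (13). ∎

## 5. Counting the zeros and end of the proofs

We first pass from the points $z_1$ to a mean value.

**Lemma 6.** *Under the hypotheses of Theorem 2, uniformly for $y$ satisfying* (12),
$$\int_I|V(x+iy)|\,dx\ll TR_0^2 .$$

*Proof.* Let $\mathcal G_\rho$ be the set of $x\in I$ for which a point as in (13) exists. For such $x$, consider the subharmonic function
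$$u(z)=\log|F(x+iy+hz)|-\log S(x)-\frac{y^2}{2h^2}-\frac yh\operatorname{Im}z .$$
By (10) and (11),
$$u(z)=-V(x+iy+hz)+O(\rho^2),\qquad|z|\le2C_0\rho .$$
So $u\le C\rho^2$ in this disc, and $u\ge-C\rho^2$ at some point with $|z|\le C_0\rho$. Lemma 1, rescaled, gives
$$\int_{x-h\rho}^{x+h\rho}|V(x'+iy)|^8dx'\ll h\rho\cdot\rho^{16}.$$
The set $\mathcal G_\rho$ is covered by $O(1+T/h\rho)$ such intervals. Hence
$$\int_{\mathcal G_\rho}|V(x+iy)|^8dx\ll(T+h\rho)\rho^{16}.$$

Put $\rho_j=2^jR_0$ for $j\ge0$. Let $\mathcal E_j$ consist of the $x$ for which $j$ is the first index with $x\in\mathcal G_{\rho_j}$. By Lemma 5, these sets cover almost all of $I$, and $\mathcal E_j$ has measure $O(8^{-j}T)$. Hölder's inequality gives
$$\int_{\mathcal E_j}|V(x+iy)|\,dx\ll(2^jT)^{1/8}\rho_j^2\,(8^{-j}T)^{7/8}=2^{-j/2}TR_0^2 .$$
Summation over $j$ proves the lemma. ∎

*Proof of Theorem 2.* By (8), we must count the zeros of $F$ in a rectangle with sides $T$ and $(b-a)hW/2$. We bound its indicator function above and below by smooth products $\phi(x)\chi(y)$ with $0\le\phi,\chi\le1$. We can take $\phi$ supported in $I$ and $\chi$ supported in the range (12), with
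$$\int\phi=T+O(\sqrt T),\qquad\int|\phi'|\ll1,\qquad|\phi''|\ll1/T,$$
$$\int\chi=\frac{(b-a)hW}2+O(hR_0),\qquad\int|\chi''|\ll\frac1{hR_0}.$$
If the height of the rectangle is less than $2hR_0$, we take $\chi=0$ in the lower bound.

Green's formula and (11) give
$$2\pi\sum_{F(x+iy)=0}\phi(x)\chi(y)=\iint\Big(\frac{y^2}{2h^2}+\log S(x)-V\Big)\Delta(\phi\chi)\,dx\,dy .$$
The first term contributes
$$\frac1{h^2}\int\phi\int\chi=\frac{b-a}2\,TL+O(TR_0/h).$$
Since $\int\chi''=0$, the second contributes $-\int\chi\int\phi'\,(\log S)'$, which is $O(W)$ by (10). By Lemma 6, the third is
$$\ll TR_0^2\Big(\frac1{hR_0}+\frac{hW}T\Big)\ll\frac{TR_0}h .$$
Finally $R_0/h=LW^{-2/3}$ and $W^2=2|t|L^2$. This proves Theorem 2, and with it Theorem 1. ∎

*Proof of Theorem 3.* Now $W\le\sqrt{2\kappa}$, and constants may depend on $\kappa$. Take $D=L/100$ and consider the real function $\Psi=F|Q|^2=F|M|$ on $\mathbf R$. Following Selberg, we compare local means of $\Psi$ and of $|\Psi|$.

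Since $hD\ll1$, Minkowski's inequality and (7) give
$$\Big(\int_I|\Psi(x+u)|^2dx\Big)^{1/2}\ll T^{1/2}\langle u\rangle^3.\tag{17}$$
By (6),
$$\frac{F(x)}{G(x)}=\sum_{n\le T}n^{-1/2-ix}e^{-h^2(\theta(x)-\log n)^2/2}+O(T^{-1/2}),\qquad x\in I.$$
Multiply by $M(x)$ and integrate over $I_1=[5T/4,7T/4]$. The term with $n=r=1$ gives $\gg T$, because $h\theta\ll1$. Each other term gives $O((nr)^{-1/2})$ by partial integration, and the total of these is $o(T)$. Hence
$$\int_{I_1}|\Psi|\ge c_0T\tag{18}$$
with some $c_0>0$.

Let $w=w_{10}$, let $K\ge1000$ be a constant, and put $H=K/L$ and $w^H(u)=w(u/H)/H$. With $I_2=[9T/8,15T/8]$, we claim that
$$\int_{I_2}|\Psi*w^H|^2\ll T/K\tag{19}$$
for $T\ge T_0(K,\kappa)$, with a constant independent of $K$.

We have
$$(\Psi*w^H)(x)=\int g(v)J_{hv}(x-hv)\,dv,$$
where
$$J_u(x)=\int Z(x+u')\,|Q(x+u'+u)|^2\,w^H(u')\,du' .$$
The range $|hv|>1$ is negligible, since $|v|\gg L$ there. So (19) follows by Minkowski's inequality once we show that
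$$\int_I|J_u|^2\ll T(1+D|u|)^2/K.\tag{20}$$

Divide $I$ into intervals of length $U\asymp T^{2/3}$. On one of them, let $\theta_0$ be the value of $\theta$ at an endpoint. Then (6) gives
$$\frac{J_u(x)}{G(x)}=\sum_{n,d,l}\frac{b_db_l\,(l/d)^{iu}}{\sqrt{ndl}}\Big(\frac l{nd}\Big)^{ix}\hat w\Big(H\Big(\log\frac{nd}l-\theta_0\Big)\Big)+O(T^{-1/20}).$$
To check the error, note that $d,l\le T^{0.02}$ and $T^{0.49}\ll nd/l\ll T^{0.51}$ in all non-zero terms. So the sum of $(ndl)^{-1/2}$ over these terms is $O(T^{0.275}L)$, while $\theta(x)-\theta_0\ll T^{-1/3}$.

Distinct frequencies in this sum differ by $\gg T^{-0.55}$. Thus Lemma 3 applies after equal frequencies are collected. The triples $(n,d,l)$ and $(n',d',l')$ have the same frequency when $ndl'=n'd'l$. Call this number $k$, and put $r=dl'$, $s=d'l$. The sum of the squared moduli of the collected coefficients is
$$\sum_{d,l,d',l'}b_db_lb_{d'}b_{l'}\Big(\frac sr\Big)^{iu}\sum_{[r,s]\mid k}\frac1k\,\hat w\Big(H\Big(\log\frac k{ll'}-\theta_0\Big)\Big)^2 .$$
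By (2), the inner sum equals $([r,s]H)^{-1}\int\hat w^2+O(T^{-0.49})$. There are at most $T^{0.08}$ quadruples. By (4), the whole expression is $\ll(1+D|u|)^2/(HD)$. Since $HD=K/100$, this proves (20) and (19).

Let $\mathcal E$ be the set of $x\in I_2$ for which $F$ has a zero in $[x-KH,x+KH]$. For the other $x\in I_2$,
$$(|\Psi|*w^H)(x)\le|(\Psi*w^H)(x)|+2\int_{|v|>K}|\Psi(x+Hv)|\,w(v)\,dv .$$
By (19), (17) and (1), the integral of the right side over $I_2$ is $O(T/\sqrt K)$. Fix $K$ so that it is at most $c_0T/4$. By (18), the integral of $|\Psi|*w^H$ over $I_2$ is at least $c_0T/2$. Hence
$$\int_{\mathcal E}|\Psi|*w^H\ge c_0T/4 .$$
The Cauchy–Schwarz inequality and (17) now show that $\mathcal E$ has measure $\gg T$. Each real zero of $F$ accounts for at most $2K^2/L$ of this measure. In view of (8), we conclude that $N_t(T)\gg TL$. ∎

**Remark.** By (9), the zeros of $F$ are the zeros of the Fourier transform of $Z$ taken with a moving Gaussian window. The density $1/(2\pi h^2)$ in Theorem 2 is the one obtained when $Z$ is replaced by white noise; see [2]. This comparison suggests that $N_t(T)$ has order $T$ for fixed $t<0$. We do not prove this, and we do not expect the exponent $1/3$ in Theorem 1 to be best possible.
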